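\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PI}{(\mathrm{P}_{\mathrm{I}})}
\newcommand{\PII}{(\mathrm{P}_{\mathrm{II}})}
\newcommand{\PIV}{(\mathrm{P}_{\mathrm{IV}})}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\textbf{\LARGE The Painlev\'e property of the first, second and fourth
Painlev\'e equations by a single energy estimate}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

A short proof is given that every solution of the first, second and fourth
Painlev\'e equations extends meromorphically to the complex plane.
A suitably normalized Hamiltonian $h$ is replaced by the non-holomorphic energy
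$W=h+\bar y\,y'/(1+|y|^2)$, which is smooth at both the zeros and the poles of $y$.
Its gradient is at most a constant times $1+|W|$, so the theorem follows from
Gronwall's inequality and Cauchy's existence theorem.
One argument covers the three equations and all values of the parameters.

\section{Introduction}

We consider the three Painlev\'e systems
\begin{align*}
\PI  \qquad & x'=6y^2+z,                      && y'=x,\\
\PII \qquad & x'=2y^3+yz+\alpha,              && y'=x,\\
\PIV \qquad & x'=-x^2+2xy+2xz-2\theta_\infty, && y'=-y^2+2xy-2yz-2\kappa_0,
\end{align*}
where $'=d/dz$ and $\alpha,\theta_\infty,\kappa_0$ are arbitrary complex numbers.
Each has the form $x'=-\partial H/\partial y$, $y'=\partial H/\partial x$, with $H$ equal to
\begin{align*}
H_{\mathrm I}    &= \tfrac12x^2-2y^3-zy,\\
H_{\mathrm{II}}  &= \tfrac12x^2-\tfrac12y^4-\tfrac12zy^2-\alpha y,\\
H_{\mathrm{IV}}  &= x^2y-xy^2-2xyz-2\kappa_0x+2\theta_\infty y,
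\end{align*}
respectively. Our subject is their Painlev\'e property: every local solution
$(x,y)$ is the restriction of a pair of meromorphic functions on $\C$.
This is the content of Theorems 3.2, 3.5 and 3.8 of Chiba \cite{Chi},
and it is Theorem \ref{main} below. The proof rests on two observations:
\begin{itemize}
\item for a suitable normalization $h$ of the Hamiltonian, the quantities
$(y')^2$, $y''$ and $h'$ are polynomial in $(z,y)$ and affine in $(y',h)$,
and this remains true for the pair $(v,k)=(1/y,\ h+y'/y)$;
\item the function
\begin{equation}
W=h+\frac{\bar y\,y'}{1+|y|^2}
\label{W0}
\end{equation}
does not change when $(y,h)$ is replaced by $(v,k)$, so it has to be estimated
only where $|y|\le 1$.
\end{itemize}

In Sec.2, the first observation is verified. The functions used there are classical.
Up to constant factors, the functions $h$ are those that appear in the first integrals of
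Steinmetz \cite{Ste1,Ste2}. The correction of the Hamiltonian by $y'/y$ goes back to
Painlev\'e \cite{Pai}, and bounding such a corrected Hamiltonian is the standard
strategy, see \cite{Gro}.

In Sec.3, we bound $W$ and deduce the theorem. Here the proof departs from the
closest earlier ones, namely Painlev\'e's argument as completed by Hukuhara
\cite{OkaTak}, Hinkkanen and Laine \cite{Hin} and Shimomura \cite{Shi};
their common scheme is summarized in \cite[Sec.1]{Fil}.
Since $y'/y$ is singular at $y=0$, that scheme first deforms a path leading to a supposed
singularity, so that $y$ stays away from zero while the length stays finite.
It then bounds the corrected Hamiltonian on the new path, distinguishes cases according to
$\liminf|y|$, and passes to coordinates built from the Laurent series at a pole.
Further direct proofs for the three equations are due to Steinmetz \cite{Ste1},
who uses differential inequalities, and to Hu and Yan \cite{HuYa}.
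A related control of the energy, in the charts of Okamoto's space for $\PI$, is found in
Duistermaat and Joshi \cite{Dui}.

The new step is to give up holomorphy of the auxiliary function.
The function (\ref{W0}) is the weighted mean $(h+|y|^2k)/(1+|y|^2)$, and it obeys one
linear differential inequality for all values of $y$, including $0$ and $\infty$.
We have not found this device in the literature on the Painlev\'e property.
With it, straight segments suffice, and the deformation of paths, the discussion of
$\liminf|y|$, the Laurent series and the choices of branches all disappear.

There are also proofs through the Riemann--Hilbert problem \cite{Fok}, through soliton
equations \cite{Dom}, and through local normal forms at the poles \cite{CosCos,Chi}.
In \cite{Chi}, the global step is the convergence of a singular solution to a fixed point
in a weighted projective space (Lemmas 3.3 and 3.6 there). It is derived from the
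alternative that $x\to\infty$ or $y\to\infty$. Cauchy's theorem alone gives only
$|x|+|y|\to\infty$, so that route also needs an estimate that excludes oscillation.
No result of the works cited above is used in what follows.

\section{A common form of the equations}

Let $(x,y)$ be a holomorphic solution of one of the three systems on a small disk.
We will find a holomorphic function $h$ such that
\begin{equation}
(y')^2=P:=\sum_{j=0}^4a_jy^j,\qquad
y''=\frac12\frac{\partial P}{\partial y},\qquad
h'=-a_4y^2-\frac12a_3y .
\label{Q}
\end{equation}
The coefficients $a_j=a_j(z,h)$ are listed in Table 1, and $\partial/\partial y$ is taken
with $z$ and $h$ fixed. Note that $h$ occurs only in $a_0$ or $a_1$, and only linearly.
In each case we use the identity $H'=\partial H/\partial z$, which holds along solutions.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c||c|c|c|c|c|}
\hline
 & $h$ & $a_0$ & $a_1$ & $a_2$ & $a_3$ & $a_4$\\ \hline\hline
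$\PI$  & $2H_{\mathrm I}$ & $h$ & $2z$ & $0$ & $4$ & $0$\\ \hline
$\PII$ & $2H_{\mathrm{II}}$ & $h$ & $2\alpha$ & $z$ & $0$ & $1$\\ \hline
$\PIV$ & $H_{\mathrm{IV}}+y+2\kappa_0z$ & $4\kappa_0^2$ & $4h$
       & $4(z^2+\kappa_0-2\theta_\infty-1)$ & $4z$ & $1$\\ \hline
\end{tabular}
\end{center}
\caption{The function $h$ and the coefficients of $P$.}
\end{table}

\subsection{The first and second Painlev\'e equations}

Here $x=y'$, and the definition $h=2H$ gives
\begin{align*}
\PI \qquad & (y')^2=4y^3+2zy+h,            && h'=-2y,\\
\PII\qquad & (y')^2=y^4+zy^2+2\alpha y+h,  && h'=-y^2.
\end{align*}
The middle equation of (\ref{Q}) is the given equation for $x'$.

\subsection{The fourth Painlev\'e equation}

Write $G=y^2+2zy+2\kappa_0$, so that $H=x^2y-xG+2\theta_\infty y$ and $y'=2xy-G$.
For $h=H+y+2\kappa_0z$ we find
\begin{align*}
(y')^2 &= G^2+4y(H-2\theta_\infty y)\\
       &= G^2+4(h-2\kappa_0z)y-4(2\theta_\infty+1)y^2,\\
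y''    &= 2yx'+2(x-y-z)y'-2y = 2(y+z)G+2H-8\theta_\infty y-2y\\
       &= 2(y+z)G+2(h-2\kappa_0z)-4(2\theta_\infty+1)y,\\
h'     &= -2xy+y'+2\kappa_0=-y^2-2zy .
\end{align*}
Expanding $G^2$ gives the last row of Table 1. Since $\partial G/\partial y=2(y+z)$,
these are the three equations (\ref{Q}).

\subsection{The equations near $y=\infty$}

We call a pair $(y,h)$ of meromorphic functions \textit{admissible} if it satisfies
identities
\begin{equation}
(y')^2=L_1,\quad y''=L_2,\quad h'=L_3,\qquad
L_i=b_i(z,y)+c_i(z,y)\,y'+d_i(z,y)\,h,
\label{A}
\end{equation}
with polynomials $b_i,c_i,d_i$. By Table 1, a solution of (\ref{Q}) is admissible.
Suppose that $y\not\equiv0$, and set
\begin{equation}
v=\frac1y,\quad k=h+\frac{y'}{y},\qquad\text{so that}\qquad
y=\frac1v,\quad h=k+\frac{v'}{v}.
\label{inv}
\end{equation}
Then (\ref{Q}) yields
\begin{equation}
\begin{aligned}
(v')^2 &= v^4(y')^2          &&= a_4+a_3v+a_2v^2+a_1v^3+a_0v^4,\\
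v''    &= 2v^3(y')^2-v^2y''  &&= \tfrac12a_3+a_2v+\tfrac32a_1v^2+2a_0v^3,\\
k'     &= h'+vy''-v^2(y')^2  &&= -a_0v^2-\tfrac12a_1v .
\end{aligned}
\label{Qinv}
\end{equation}
This is (\ref{Q}) again, with the coefficients in reverse order.
On the right hand sides, $a_0$ and $a_1$ are always multiplied by a positive power of $v$.
Hence $h$ enters only through the product $hv=kv+v'$, and only linearly.
We have proved the following.

\begin{proposition}\label{adm}
For a local holomorphic solution of $\PI$, $\PII$ or $\PIV$ with $y\not\equiv0$,
both $(y,h)$ and $(v,k)$ are admissible.
\end{proposition}

\section{The energy estimate and the Painlev\'e property}

We write $B(a,r)$ for the open disk with center $a$ and radius $r$.
The two textbook facts used in the proof are stated at the end of this section.

\begin{theorem}\label{main}
Let $(x,y)$ be a solution of $\PI$, $\PII$ or $\PIV$, with arbitrary parameters,
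which is holomorphic near a point $z_0\in\C$. Then $x$ and $y$ extend to meromorphic
functions on $\C$.
\end{theorem}

\noindent\textbf{Proof.}
Suppose first that $y\equiv0$. For $\PI$ and $\PII$, this forces $x\equiv0$.
For $\PIV$, it gives $x'=-x^2+2zx-2\theta_\infty$. Then $x=u'/u$, where $u$ is the entire
solution of the linear equation $u''-2zu'+2\theta_\infty u=0$ with $u(z_0)=1$,
$u'(z_0)=x(z_0)$.

Now let $y\not\equiv0$. Since $x=y'$ or $x=(y'+G)/(2y)$, it is enough to extend $y$.
Let $R$ be the supremum of the radii $r$ for which $y$ and $h$ both extend meromorphically
to $B(z_0,r)$, and assume that $R<\infty$. Then $y,h,v,k$ are meromorphic on $D=B(z_0,R)$.
By Proposition \ref{adm} and the identity theorem, $(y,h)$ and $(v,k)$ are admissible
on $D$.

\begin{lemma}\label{bound}
There is a constant $M$ such that, at each point of $D$, at least one of the triples
$(y,y',h)$ and $(v,v',k)$ is holomorphic and has all its entries of modulus at most $M$.
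\end{lemma}

\noindent\textbf{Proof.}
The function $h$ is holomorphic wherever $y$ is. Indeed, if $h$ had a pole at such a point,
then $h'$ would have a pole of higher order than $L_3$ in (\ref{A}).
Likewise $k$ is holomorphic wherever $v$ is. At points where $y\neq0,\infty$, we have
$\bar v\,v'/(1+|v|^2)=-(y'/y)/(1+|y|^2)$, and therefore
\begin{equation}
W:=h+\frac{\bar y\,y'}{1+|y|^2}=k+\frac{\bar v\,v'}{1+|v|^2}.
\label{W}
\end{equation}
The first expression is smooth where $y\ne\infty$, and the second where $y\ne0$.
Together they define a smooth function $W:D\to\C$.

Consider a point of $D$ at which $|y|\le1$, and put $S=|y'|^2+|y''|+|h'|$.
The Wirtinger derivatives of $W$ are
\begin{equation*}
W_z=h'+\frac{\bar y\,y''}{1+|y|^2}-\frac{\bar y^2(y')^2}{(1+|y|^2)^2},\qquad
W_{\bar z}=\frac{|y'|^2}{(1+|y|^2)^2},
\end{equation*}
so that $|W_z|+|W_{\bar z}|\le S$.
The polynomials $b_i,c_i,d_i$ in (\ref{A}) are bounded on $D\times\{|y|\le1\}$.
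Hence $S\le C(1+|y'|+|h|)$, with $C$ independent of the point.
Using $|h|\le|W|+|y'|$ and $2C|y'|\le2C^2+\frac12|y'|^2$, we get
\begin{equation*}
S\le C(1+|W|)+2C|y'|\le C(1+|W|)+2C^2+\tfrac12S .
\end{equation*}
With $K=2C+4C^2$, it follows that
\begin{equation}
|W_z|+|W_{\bar z}|\le S\le K(1+|W|).
\label{E}
\end{equation}
At every other point of $D$ we have $|v|\le1$. Since $(v,k)$ is admissible and (\ref{W})
is symmetric, the same computation gives (\ref{E}) there, with $S=|v'|^2+|v''|+|k'|$.
We take $C$ large enough to serve for both pairs.

Thus, throughout $D$, the derivative of $W$ in any unit direction has modulus at most
$K(1+|W|)$. Gronwall's inequality, applied to $1+|W|$ on each radius of $D$, gives
\begin{equation*}
1+|W|\le N:=(1+|W(z_0)|)\,e^{KR}\qquad\text{on } D.
\end{equation*}
Where $|y|\le1$, (\ref{E}) now shows that $|y'|\le\sqrt{KN}$, and so $|h|\le N+\sqrt{KN}$.
Where $|v|\le1$, the same bounds hold for $v'$ and $k$.
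The lemma holds with $M=N+\sqrt{KN}$. $\Box$

\medskip

By the last two equations of (\ref{A}), each of the two triples solves a first order system
$U'=F(z,U)$, where $F:\C\times\C^3\to\C^3$ is a polynomial map.
Let $A\ge1$ bound both maps on the compact set $|z-z_0|\le R+1$, $\|U\|\le M+1$,
where $\|\cdot\|$ is the maximum norm, and put $\rho=1/A$.
For every $a\in D$, Lemma \ref{bound} and Cauchy's theorem show that one of the triples
continues holomorphically from $a$ to $B(a,\rho)$.
In either case, by (\ref{inv}), $y$ and $h$ continue meromorphically to $B(a,\rho)$.

These continuations agree with $y$ and $h$ on the convex set $B(a,\rho)\cap D$.
They also agree with one another: if two of the disks meet, their intersection is convex
and contains the midpoint of the centers, which lies in $D$.
Hence $y$ and $h$ are meromorphic on $\bigcup_{a\in D}B(a,\rho)=B(z_0,R+\rho)$,
contrary to the definition of $R$. Therefore $R=\infty$, and Theorem \ref{main} is proved.
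$\Box$

\begin{remark}
The orders of the poles of $y$ can be read off from (\ref{Qinv}).
At a zero of $v$, the products $a_0v$ and $a_1v$ are holomorphic, so
$(v')^2=a_4$ and $v''=a_3/2$ there. Thus the poles of $y$ are double with leading
coefficient $1$ for $\PI$, and simple with residue $\pm1$ for $\PII$ and $\PIV$.
\end{remark}

We used the following two standard results, see for example \cite{Hil}.

\medskip
\noindent\textbf{(Gronwall's inequality)}
Let $K\ge0$. If a continuous real function $f$ on $[0,R)$ satisfies
$f(t)\le f(0)+K\int_0^tf(s)\,ds$ for all $t$, then $f(t)\le f(0)e^{Kt}$.

\medskip
\noindent\textbf{(Cauchy's theorem)}
Let $F:\C\times\C^n\to\C^n$ be holomorphic, and let $A\ge1$. Suppose that
$\|F(z,U)\|\le A$ for $|z-a|\le1$ and $\|U-U_0\|\le1$.
Then the problem $U'=F(z,U)$, $U(a)=U_0$ has a unique holomorphic solution near $a$,
and this solution is holomorphic on $B(a,1/A)$.

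\end{document}
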